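\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bigO}{\mathcal{O}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Asymptotics for the six-vertex model \\ with a reflecting end}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the formula predicted by Ribeiro and Korepin for the free energy of the six-vertex model with domain walls and a reflecting end, and we find the free energy on the rest of the phase diagram. For every $\Delta\neq1$, we determine the partition function up to a factor $1+o(1)$, uniformly in the inhomogeneities.
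\end{abstract}

\section{Introduction}

The six-vertex model is a basic solvable model of statistical mechanics, and its free energy is known to depend on the boundary conditions. Among the fixed boundary conditions which lead to a determinant are the domain wall conditions \cite{Korepin,Izergin} and their variant with a reflecting end \cite{Tsuchiya}. The latter also arises in combinatorics, where it encodes the weighted enumerations of U-turn and vertically symmetric alternating sign matrices \cite{Kuperberg}.

Consider $n$ vertical lines crossed by $2n$ horizontal lines, which we number from the bottom. The lines $2i-1$ and $2i$ are joined on the right by a turn. A configuration is an orientation of the edges such that two arrows enter each of the $2n^2$ vertices, the external edges on the left point inward, and those on the top and bottom point outward. A vertex is of type $a$ if its arrows are all $\rightarrow,\uparrow$ or all $\leftarrow,\downarrow$. It is of type $b$ if they are all $\rightarrow,\downarrow$ or all $\leftarrow,\uparrow$, and of type $c$ otherwise. Let $s(t)$ be one of $\sin t$, $t$, $\sinh t$, and let $\gamma>0$. The weights are
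\[
a(t)=s(\gamma-t),\qquad b(t)=s(\gamma+t),\qquad c=s(2\gamma),
\]
where, in column $j$, we take $t=\lambda_i-\mu_j$ on line $2i-1$ and $t=-\lambda_i-\mu_j$ on line $2i$. The $i$-th turn has weight $s(\xi+\lambda_i+\gamma)$ if it points upward, and $s(\xi-\lambda_i-\gamma)$ otherwise. By a theorem of Tsuchiya \cite{Tsuchiya} (see also \cite{Kuperberg}), the partition function is
\begin{align}
Z_n&=D_n\prod_{i=1}^n c\,s(2\lambda_i+2\gamma)\,s(\xi-\mu_i), \nonumber\\
D_n&=\frac{\prod_{i,j}W(\lambda_i,\mu_j)}{\prod_{i<j}\big(s(\lambda_j)^2-s(\lambda_i)^2\big)\big(s(\mu_j)^2-s(\mu_i)^2\big)}\det\bigg(\frac1{W(\lambda_i,\mu_j)}\bigg)_{i,j=1}^n, \label{Dn}
\end{align}
where $W(\lambda,\mu)=a(\lambda-\mu)b(\lambda-\mu)a(\lambda+\mu)b(\lambda+\mu)$. Here and below, removable singularities are filled in by continuity. Our goal is to find the behavior of $D_n$, and hence of $Z_n$, as $n\to+\infty$.

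There are five cases, according to the value of $\Delta=\frac{a^2+b^2-c^2}{2|ab|}$. The inequalities below are required for all $i,j$.
\[
\begin{array}{lllll}
\text{(D)} & \text{disordered:} & s=\sin, & |\lambda_i|+|\mu_j|<\gamma<\frac\pi2, & \Delta=-\cos2\gamma,\\[2pt]
\text{(AF-D)} & \text{critical:} & s(t)=t, & |\lambda_i|+|\mu_j|<\gamma, & \Delta=-1,\\[2pt]
\text{(AF)} & \text{antiferroelectric:} & s=\sinh, & |\lambda_i|+|\mu_j|<\gamma, & \Delta=-\cosh2\gamma,\\[2pt]
\text{(F)} & \text{ferroelectric:} & s=\sinh, & \lambda_i-|\mu_j|>\gamma, & \Delta=\cosh2\gamma,\\[2pt]
\text{(F-D)} & \text{critical:} & s(t)=t, & \lambda_i-|\mu_j|>\gamma, & \Delta=1.
\end{array}
\]
The model is called homogeneous if $\lambda_i=\lambda$ and $\mu_i=\mu$ for all $i$.

\vspace{0.2cm}For domain walls without a reflecting end, the homogeneous partition function is a Hankel determinant. Zinn-Justin \cite{ZJ} wrote it as a matrix integral, and its asymptotics were proved by means of orthogonal polynomials by Bleher and Fokin \cite{BF}, Bleher and Liechty \cite{BL1,BL2,BL3}, and Bleher and Bothner \cite{BB1,BB2}. The same method applies under half-turn symmetry \cite{BL4}. See \cite{GL,Stephan,Bufetov} for recent work on boundary statistics, inhomogeneous weights and limit shapes in the domain wall case.

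\vspace{0.2cm}Much less is known with a reflecting end. The homogeneous limit of \eqref{Dn} involves $\det(\partial_\lambda^{i-1}\partial_\mu^{j-1}W^{-1})$, which is not a Hankel determinant. Ribeiro and Korepin \cite{RK} predicted the free energy in the disordered phase. They assumed an asymptotic form for the determinant, which turns the two-dimensional Toda equation into the Liouville equation, and they selected a solution with the help of solvable special cases. Di Francesco \cite{DF} followed a similar route in his study of arctic curves. To our knowledge, the prediction has only been accessible at special parameters: for example at $\gamma=\frac\pi4$, where $D_n$ factorizes, at $\gamma=\frac\pi3$, where it is a symplectic character \cite{Okada}, and at $\lambda=\mu=0$, where it is a factor of the domain wall partition function \cite{Kuperberg}. We prove it throughout the disordered phase, together with all corrections that do not tend to $0$.

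\vspace{0.2cm}Our results require some notation. Let $z=\frac{\pi\lambda}{2\gamma}$. In cases (D) and (AF-D), we set
\begin{equation}\label{Xtrig}
X(\lambda)=\cos2z,\qquad r(\lambda)=\sin z.
\end{equation}
In case (AF), we let $\theta_1,\dots,\theta_4$ be the Jacobi $\theta$-functions with nome $q=e^{-\pi^2/(2\gamma)}$, normalized as in \cite[Chapter 20]{NIST}, and we set
\begin{equation}\label{Xell}
X(\lambda)=\frac{\theta_2(z)^2-\theta_1(z)^2}{\theta_2(z)^2+\theta_1(z)^2},\qquad r(\lambda)=\frac{\theta_2(0)\theta_1(z)\theta_4(z)}{\theta_2(z)^2+\theta_1(z)^2}.
\end{equation}
In these three cases, we write $X_i=X(\lambda_i)$, $Y_i=X(\mu_i)$, $N=2\sum_{i=1}^n(X_i+Y_i)$, and
\begin{equation}\label{calD}
\mathcal D_n=\prod_{i}\frac{2\pi\,r(\lambda_i)r(\mu_i)}{\gamma c\,s(2\lambda_i)s(2\mu_i)}\prod_{i,j}\frac{W(\lambda_i,\mu_j)}{X_i+Y_j}\prod_{i<j}\frac{(X_j-X_i)(Y_j-Y_i)}{\big(s(\lambda_j)^2-s(\lambda_i)^2\big)\big(s(\mu_j)^2-s(\mu_i)^2\big)}.
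\end{equation}
In cases (F) and (F-D), we define instead
\begin{equation}\label{calDF}
\mathcal D_n=(-1)^{\frac{n(n-1)}2}\prod_i\frac1{c\,s(2\lambda_i)}\prod_{i,j}b(\lambda_i-\mu_j)b(\lambda_i+\mu_j)\prod_{i<j}\frac{s(\lambda_i+\lambda_j-2\gamma)}{s(\lambda_i+\lambda_j)}.
\end{equation}
The following three theorems compare $D_n$ with these explicit products.

\begin{theorem}[$-1\le\Delta<1$]\label{thm:D}
Let $\epsilon>0$ be fixed. There exists $\eta>0$ such that in case (D), as $n\to+\infty$,
\begin{align}
&D_n=\mathcal D_n\exp\Big(\kappa\log N+C+\bigO(n^{-\eta})\Big),\qquad \kappa=\frac1{24}-\frac{\gamma^2}{3\pi(\pi-2\gamma)}, \label{asympD}\\
&C=-\frac14\log\Big(2-\frac{4\gamma}\pi\Big)+\int_0^\infty\bigg[\frac18\Big(\coth\frac{\gamma k}{\pi}-\coth\frac{\gamma k}{\pi-2\gamma}\Big)^2-\frac1{8\sinh^2\frac k2}-\kappa e^{-k}\bigg]\frac{dk}k, \label{constC}
\end{align}
uniformly for $\gamma\in[\epsilon,\frac\pi2-\epsilon]$ and
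\begin{equation}\label{range}
|\lambda_i|+|\mu_j|\le(1-\epsilon)\gamma,\qquad i,j=1,\dots,n.
\end{equation}
With the error term $\bigO(1/\log n)$, formula \eqref{asympD} is uniform for $\gamma\in(0,\frac\pi2-\epsilon]$. With this error term it also holds in case (AF-D), where
\[
\kappa=\frac1{24},\qquad C=-\frac14\log2-\frac12\zeta'(-1),
\]
and $\zeta$ is the Riemann zeta function.
\end{theorem}

\begin{theorem}[$\Delta<-1$]\label{thm:AF}
In case (AF), let $\varrho=\theta_4(0)^2/\theta_3(0)^2\in(0,1)$. For every $n\ge1$,
\begin{equation}\label{asympAF}
1-\frac\pi{8\gamma}e^{-\frac{1-\varrho}2N}\ \le\ \frac{D_n}{\mathcal D_n\prod_{l=1}^\infty(1+e^{-4\gamma l})}\ \le\ 1.
\end{equation}
For fixed $\gamma$ and $\epsilon$, the ratio $N/n$ is bounded away from $0$ under \eqref{range}.
\end{theorem}

\begin{theorem}[$\Delta\ge1$]\label{thm:F}
Let $\gamma,\epsilon>0$ be fixed. There exists $\eta>0$ such that in case (F), as $n\to+\infty$,
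\begin{equation}\label{asympF}
D_n=\mathcal D_n\big(1+\bigO(e^{-\eta n})\big)\prod_{l=1}^\infty(1-e^{-4\gamma l}),
\end{equation}
uniformly for $|\mu_j|+\gamma+\epsilon\le\lambda_i\le\epsilon^{-1}$. For the homogeneous model in case (F-D), with $\lambda,\mu$ fixed, we have $D_n=\mathcal D_n\exp(\bigO(n^{1/3}))$.
\end{theorem}

\begin{corollary}\label{cor}
For the homogeneous model we have $|\mathcal D_n|=F^{n^2}G^n$, and therefore in all five cases
\[
\log|D_n|=n^2\log F+n\log G+o(n),\qquad\mbox{as } n\to+\infty.
\]
With $z=\frac{\pi\lambda}{2\gamma}$ and $w=\frac{\pi\mu}{2\gamma}$, the constants are given in cases (D) and (AF-D) by
\begin{equation}\label{FD}
F=\frac{\pi W(\lambda,\mu)}{2\gamma\cos(z+w)\cos(z-w)}\sqrt{\frac{\sin2z\,\sin2w}{s(2\lambda)s(2\mu)}},\qquad G=\frac1c\sqrt{\frac{\tan z\,\tan w}{s(2\lambda)s(2\mu)}},
\end{equation}
in case (AF), with $\Theta=\theta_1\theta_4/(\theta_2\theta_3)$, by
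\begin{equation}\label{FAF}
F=\frac{\pi\theta_1'(0)W(\lambda,\mu)}{2\gamma\,\theta_2(z+w)\theta_2(z-w)}\sqrt{\frac{\theta_1(2z)\theta_1(2w)}{s(2\lambda)s(2\mu)}},\qquad G=\frac1c\sqrt{\frac{\Theta(z)\Theta(w)}{s(2\lambda)s(2\mu)}},
\end{equation}
and in cases (F) and (F-D) by
\begin{equation}\label{FF}
F=b(\lambda-\mu)b(\lambda+\mu)\sqrt{\frac{s(2\lambda-2\gamma)}{s(2\lambda)}},\qquad G=\frac1{c\sqrt{s(2\lambda)s(2\lambda-2\gamma)}}.
\end{equation}
\end{corollary}

The free energy per vertex is thus $-\frac12\log F$. In case (D), this is the formula of Ribeiro and Korepin.

\begin{remark}
Let $A_V(2n+1;x)$ be the number of vertically symmetric alternating sign matrices of order $2n+1$, counted with a weight $x$ for each $-1$ to the left of the middle column. It equals $D_n/s(\gamma)^{2n^2-2n}$ at $\lambda=\mu=0$, with $x=c^2/s(\gamma)^2$ \cite{Kuperberg}. Our results therefore cover every $x>0$. For $x=4\cos^2\gamma$ they read
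\[
A_V(2n+1;x)=e^{C}(4n)^\kappa\Big(\frac{\pi\tan\gamma}{8\gamma}\Big)^n\Big(\frac{\pi\sin\gamma}{2\gamma}\Big)^{2n^2}\big(1+\bigO(n^{-\eta})\big).
\]
For $x=2$ we have $\kappa=C=0$, and the main term is the exact value $2^{n^2-n}$. For $x=1$ we have $\kappa=-\frac5{72}$ and $C\approx0.0218$. The ratios of $A_V=1,3,26,646$ to the main term are then approximately $0.983$, $0.991$, $0.994$, $0.996$.
\end{remark}

\begin{remark}
In the antiferroelectric phase, the domain wall partition function contains a $\theta$-function that oscillates with $n$ \cite{BL3}. A similar factor appears in the Airy kernel determinant on two intervals \cite{BCL}. By Theorem \ref{thm:AF}, there are no such oscillations in the presence of a reflecting end, although $F$ and $G$ are still elliptic.
\end{remark}

\begin{remark}
In cases (F) and (F-D), $a$ and $b$ have opposite signs. This does not affect the physical interpretation. A vertex is of type $a$ exactly when it is visited an even number of times by the paths formed by the arrows $\rightarrow,\uparrow$. Hence the number of such vertices has the parity of $\frac{n(n+1)}2$ plus the number of upward turns. The turns also fix the parity of the number of $c$-vertices on each line. It follows that replacing $a,b$ by $|a|,|b|$ multiplies $Z_n$ by $(-1)^{n(n-1)/2}$. The other ranges with $|\lambda\pm\mu|>\gamma$ reduce to ours, because $D_n$ is even in each variable and symmetric under $\lambda\leftrightarrow\mu$.
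\end{remark}

\begin{remark}
The line $\Delta=1$ is the only case in which we do not reach the constant term. We have not determined the factor $\exp(\bigO(n^{1/3}))$ in Theorem \ref{thm:F}.
\end{remark}

\subsection{Outline of the proof}
We write $1/W$ as a Laplace transform, as Zinn-Justin \cite{ZJ} did for domain walls. We then compare its weight with a second weight, which has the same behavior at infinity and for which \eqref{Dn} becomes the Cauchy determinant $\mathcal D_n$. The ratio $D_n/\mathcal D_n$ is an exponential moment of a biorthogonal ensemble, and hence a Fredholm determinant. Other Cauchy determinants were factored out of the domain wall partition function by Slavnov \cite{Slavnov} and by Colomo and Pronko \cite{CP}.

Our analysis of this Fredholm determinant resembles in outline the strategy of Blackstone, Charlier and Lenells \cite{BCL}. They start from a differential identity, replace the resolvent by parametrices up to a small norm error, and simplify the resulting terms until each can be integrated exactly. There are two main differences. First, we have no $2\times2$ Riemann--Hilbert problem at our disposal, so our parametrix is an operator built from a Wiener--Hopf factorization. Second, we differentiate with respect to a parameter in the weight rather than the size of the system. The initial value is then known, and this gives the constant $C$. For $\Delta<-1$ the comparison takes place on a torus, and, as in \cite{BCL}, the simplification comes from a $\theta$-function identity proved by locating poles.

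The intermediate formula \eqref{szego} is a strong Szeg\H{o} theorem for the odd part of a sine kernel with a nonlinear phase. For a linear phase such a theorem is due to Basor \cite{Basor}, and sine kernels with a general phase on an interval were studied in \cite{KKMST}. We prove the version that we need. Apart from Tsuchiya's formula, we only use classical facts on special functions and trace class operators.

\subsection{Organization of the paper}
The biorthogonal ensemble is introduced in Section \ref{sec:ensemble}, and its kernel is analyzed in Section \ref{sec:kernel}. Section \ref{sec:diffid} contains the differential identity, and Section \ref{sec:parametrix} the parametrix and the small norm estimate. Theorem \ref{thm:D} is proved in Section \ref{sec:proofD}. The $\theta$-function identities are derived in Section \ref{sec:theta}, and the remaining results are proved in Section \ref{sec:rest}. Two trace norm estimates are collected in Appendix \ref{app}. We denote by $c_1,C_1$ positive constants which may change from line to line and are uniform in the stated ranges of parameters.

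\section{A biorthogonal ensemble for $D_n$}\label{sec:ensemble}
Both $D_n$ and $\mathcal D_n$ are continuous, symmetric in the $\lambda_i$ and in the $\mu_j$, and even in each $\mu_j$. For $\Delta<1$ they are also even in each $\lambda_i$. None of our estimates depends on the distances between the parameters. We may therefore assume that $0<\lambda_1<\dots<\lambda_n$ and $0<\mu_1<\dots<\mu_n$, except at the end of Section \ref{sec:F}.

We now define functions $\alpha_\lambda,\beta_\mu,f$ and a measure $\nu$ on $(0,\infty)$. For $\Delta<1$, let
\[
\alpha_\lambda(x)=\beta_\lambda(x)=\sinh\frac{\pi\lambda x}\gamma,\qquad \chi(x)=\frac1{\sqrt{\cosh\pi x}},\qquad d\nu=\chi^2d\nu_0,\qquad Y=X,\qquad p=\frac{2\pi}\gamma.
\]
Here $\nu_0$ is the Lebesgue measure in cases (D) and (AF-D). In case (AF), $\nu_0$ gives mass $h=\frac{2\gamma}\pi$ to each point of $h\Z$. With $\Lambda=\frac\pi{2\gamma}$, we set
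\begin{equation}\label{f}
e^{f(x)}=\begin{cases}2\cosh(\pi x)\dfrac{\sinh(\pi(\Lambda-1)x)}{\sinh(\pi\Lambda x)},&\text{in case (D)},\\[6pt] 1+e^{-2\pi|x|},&\text{in cases (AF-D) and (AF)}.\end{cases}
\end{equation}
For $\Delta\ge1$, let $\nu$ be the counting measure on $\{1,2,\dots\}$ in case (F) and the Lebesgue measure in case (F-D), and let
\begin{align*}
&\alpha_\lambda(x)=e^{-2(\lambda-\gamma)x},&&\beta_\mu(x)=\sinh2\mu x,&&e^{f(x)}=1-e^{-4\gamma x},\\
&X(\lambda)=s(\lambda-\gamma)^2,&&Y(\mu)=-s(\mu)^2,&&p=4.
\end{align*}
In all cases $X_i=X(\lambda_i)$ and $Y_j=Y(\mu_j)$. We write $\langle\alpha,\beta\rangle=\int_{(0,\infty)}\alpha\beta\,d\nu$.

\begin{lemma}\label{lem:laplace}
Assume that $|\re\lambda|+|\re\mu|<\gamma$ if $\Delta<1$, and that $\re\lambda-|\re\mu|>\gamma$ if $\Delta\ge1$. As identities between meromorphic functions,
\begin{align}
\frac1{W(\lambda,\mu)}&=\frac p{c\,s(2\lambda)s(2\mu)}\langle\alpha_\lambda,e^f\beta_\mu\rangle, \label{laplace}\\
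\langle\alpha_\lambda,\beta_\mu\rangle&=\frac1{X(\lambda)+Y(\mu)}\times\begin{cases}r(\lambda)r(\mu),&\Delta<1,\\ s(2\mu)/4,&\Delta\ge1.\end{cases} \label{cauchy}
\end{align}
\end{lemma}

\begin{proof}
We use repeatedly that $s(x+y)s(x-y)=s(x)^2-s(y)^2$. Let $\Delta<1$ and $\varphi(t)=c/(a(t)b(t))$. Then
\[
\varphi(\lambda+\mu)-\varphi(\lambda-\mu)=\frac{c\,s(2\lambda)s(2\mu)}{W(\lambda,\mu)}.
\]
For $|\re t|<\gamma$, the function $\varphi(t)$ is given in cases (D), (AF-D) and (AF), respectively, by the classical formulas (see \cite{ZJ})
\[
\int_\R e^{ty}\frac{\sinh((\frac\pi2-\gamma)y)}{\sinh(\frac\pi2y)}dy,\qquad \int_\R e^{ty-\gamma|y|}dy,\qquad 2\sum_{l\in\Z}e^{2tl-2\gamma|l|}.
\]
Each of these equals $\frac\pi{2\gamma}\int_\R e^{\pi tx/\gamma}e^{f}\chi^2d\nu_0$, and \eqref{laplace} follows. In cases (D) and (AF-D), we obtain \eqref{cauchy} in the same way from
\begin{equation}\label{sech}
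\int_\R\frac{e^{2zx}}{\cosh\pi x}dx=\frac1{\cos z},\qquad \frac1{\cos(z+w)}-\frac1{\cos(z-w)}=\frac{4\sin z\sin w}{\cos2z+\cos2w}.
\end{equation}
In case (AF), \eqref{cauchy} is proved in Proposition \ref{prop:theta}. For $\Delta\ge1$, \eqref{cauchy} is a geometric series or an elementary integral, and \eqref{laplace} follows from
\[
\frac{c\,s(2\lambda)}{W(\lambda,\mu)}=\frac1{s(\lambda-\gamma)^2-s(\mu)^2}-\frac1{s(\lambda+\gamma)^2-s(\mu)^2}.\qedhere
\]
\end{proof}

Let $\mathsf G=(\langle\alpha_{\lambda_i},\beta_{\mu_j}\rangle)_{i,j=1}^n$. By \eqref{cauchy} and Cauchy's formula
\begin{equation}\label{cauchydet}
\det\Big(\frac1{X_i+Y_j}\Big)_{i,j=1}^n=\frac{\prod_{i<j}(X_j-X_i)(Y_j-Y_i)}{\prod_{i,j}(X_i+Y_j)},
\end{equation}
the product $\mathcal D_n$ is what \eqref{Dn} becomes if we substitute \eqref{laplace} in the determinant and then replace $f$ by $0$.

\begin{proposition}\label{prop:ensemble}
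The matrix $\mathsf G$ is invertible, and
\begin{equation}\label{density}
\frac1{n!\det\mathsf G}\det\big(\alpha_{\lambda_i}(x_j)\big)\det\big(\beta_{\mu_i}(x_j)\big)\prod_{j=1}^nd\nu(x_j)
\end{equation}
is a probability measure on $(0,\infty)^n$. Its expectation satisfies
\begin{equation}\label{ratio}
\frac{D_n}{\mathcal D_n}=\E\prod_{j=1}^ne^{f(x_j)}.
\end{equation}
Its correlation kernel with respect to $\nu$, $K(x,y)=\sum_{i,j}\beta_{\mu_j}(x)(\mathsf G^{-1})_{ji}\alpha_{\lambda_i}(y)$, satisfies
\begin{equation}\label{schur}
\iint\alpha_\lambda(x)K(x,y)\beta_\mu(y)\,d\nu(x)d\nu(y)=\langle\alpha_\lambda,\beta_\mu\rangle\,(1-m_1m_2),
\end{equation}
whenever the pairs $(\lambda,\mu)$, $(\lambda,\mu_j)$ and $(\lambda_i,\mu)$ are as in Lemma \ref{lem:laplace}. Here
\begin{equation}\label{m}
m_1=\prod_{i=1}^n\frac{X(\lambda)-X_i}{X(\lambda)+Y_i},\qquad m_2=\prod_{i=1}^n\frac{Y(\mu)-Y_i}{Y(\mu)+X_i}.
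\end{equation}
\end{proposition}

\begin{proof}
Let $0<x_1<\dots<x_n$ and $0<u_1<\dots<u_n$. The generalized Vandermonde determinant $\det(e^{-u_ix_j})$ does not vanish. Expanding $\sinh$ in its power series and using the Cauchy--Binet formula, we see that $\det(\sinh u_ix_j)>0$. The product of the two determinants in \eqref{density} is therefore nonzero and of constant sign on this set. By Andr\'eief's identity its integral over $(0,\infty)^n$ is $n!\det\mathsf G$, which proves the first claim. The same identity and \eqref{laplace} give \eqref{ratio}.

Next, add to $\mathsf G$ a row indexed by $\lambda$ and a column indexed by $\mu$. The Schur complement of $\mathsf G$ in the new matrix is $\langle\alpha_\lambda,\beta_\mu\rangle$ minus the left-hand side of \eqref{schur}. It is also the ratio of the two determinants, which equals $\langle\alpha_\lambda,\beta_\mu\rangle m_1m_2$ by \eqref{cauchy} and \eqref{cauchydet}.
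\end{proof}

\section{Asymptotics for the correlation kernel}\label{sec:kernel}
In Sections \ref{sec:kernel}--\ref{sec:parametrix} we consider case (D) and assume \eqref{range}. Then $X_i,Y_j\in(-1,1]$ and $X_i+Y_j\ge2\sin^2\frac{\pi\epsilon}2$, so that $c_1n\le N\le4n$. Let
\[
L=\log N,\qquad \delta(x)=\frac1{2i}\Big(\log\Gamma(\tfrac12+ix)-\log\Gamma(\tfrac12-ix)\Big),\qquad \psi(x)=Lx-\delta(x).
\]
The function $\delta$ is odd and real on $\R$. In the strip $|\im x|\le\frac14$ it is analytic, $\delta'(x)=\bigO(\log(2+|x|))$ and $\delta''(x)=\bigO(1)$. In particular, $e^{\pm2i\delta}$ grows at most polynomially there.

\subsection{The model kernel}
We use the convention $\hat u(k)=\int_\R e^{-ikx}u(x)dx$. Let $\Pi$ be the orthogonal projection of $L^2(\R)$ onto the functions with $\hat u$ supported in $(-\infty,0]$. Then $\Pi-\frac12I$ has the principal value kernel $\frac1{2\pi i(x-y)}$. We define two orthogonal projections $Q_\pm$ and an operator $S$ by
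\begin{equation}\label{S}
Q_+=e^{i\psi}(I-\Pi)e^{-i\psi},\qquad Q_-=e^{-i\psi}\Pi e^{i\psi},\qquad S=I-Q_+-Q_-.
\end{equation}
The kernel of $S$ satisfies
\begin{equation}\label{Skernel}
S(x,y)=\frac{\sin(\psi(x)-\psi(y))}{\pi(x-y)},\qquad |S(x,y)|+|\partial_xS(x,y)|\le C_1\frac{(L+\log(2+|x|))^2}{1+|x-y|}.
\end{equation}
Let $(Ju)(x)=u(-x)$. Since $JQ_+J=Q_-$, the operator $S$ preserves the subspace of odd functions. When this subspace is identified with $L^2(0,\infty)$, the restriction of $S$ has the kernel $S^{\rm o}(x,y)=S(x,y)-S(x,-y)$.

\begin{lemma}
Let $\rho(k)=(2\pi\cosh\frac k2)^{-1}$ and $m_0(k)=\exp(-Ne^{-k})$. Then
\begin{equation}\label{Sfourier}
\chi(x)S^{\rm o}(x,y)\chi(y)=\frac2\pi\int_0^\infty\!\!\int_0^\infty\sin(kx)\sin(k'y)\big[\Phi(k,k')-\Phi(k,-k')\big]dk\,dk',
\end{equation}
where $\Phi(k,k')=\rho(k-k')\big(1-m_0(k)m_0(k')-m_0(-k)m_0(-k')\big)$.
\end{lemma}

\begin{proof}
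In the Fourier variable, multiplication by $\chi^2$ has the kernel $\rho(k-k')$. Since $|\Gamma(\frac12+ix)|^2=\pi\chi(x)^2$, Euler's integral gives, for $v\ge0$ and $t=Ne^v$,
\[
\chi(x)e^{i\psi(x)}e^{ivx}=\frac{t^{ix}\,\Gamma(\frac12-ix)}{\sqrt\pi}=\sqrt{\frac t\pi}\int_\R e^{ikx}e^{-k/2-te^{-k}}dk.
\]
The projection $I-\Pi$ has the kernel $\frac1{2\pi}\int_0^\infty e^{iv(x-y)}dv$. In the Fourier variable, $\chi Q_+\chi$ therefore has the kernel
\[
\frac1\pi e^{-(k+k')/2}\int_N^\infty e^{-t(e^{-k}+e^{-k'})}dt=\rho(k-k')m_0(k)m_0(k').
\]
The kernel of $\chi Q_-\chi$ is obtained by reflection, so that of $\chi S\chi$ is $\Phi$. Since $\Phi\in L^1(\R^2)$, we get $\chi(x)S(x,y)\chi(y)=\frac1{2\pi}\iint e^{ikx-ik'y}\Phi(k,k')\,dk\,dk'$. Formula \eqref{Sfourier} follows because $\Phi(-k,-k')=\Phi(k,k')$.
\end{proof}

\subsection{Deformation of the contours}
Let $P(x,y)=\chi(x)K(x,y)\chi(y)$. This function is smooth on $\R^2$ and odd in each variable.

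\begin{proposition}\label{prop:kernel}
Let $A\ge1$ be fixed. As $n\to+\infty$, both $P-S^{\rm o}$ and $\partial_x(P-S^{\rm o})$ are $\bigO(n^{-2/3})$, uniformly for $|x|,|y|\le A\log n$.
\end{proposition}

\begin{proof}
We may take $x,y\ge0$. We apply \eqref{schur} with $\lambda=i\gamma k/\pi$ and $\mu=i\gamma k'/\pi$, so that
\[
m_1(k)=\prod_{i=1}^n\Big(1-\frac{X_i+Y_i}{\cosh k+Y_i}\Big),\qquad m_2(k')=\prod_{i=1}^n\Big(1-\frac{X_i+Y_i}{\cosh k'+X_i}\Big),
\]
and $\langle\alpha_\lambda,\beta_\mu\rangle=-\frac\pi2(\rho(k-k')-\rho(k+k'))$. As $\chi(x)P(x,y)\chi(y)$ is a Schwartz function, we can invert the two sine transforms:
\[
\chi(x)P(x,y)\chi(y)=\frac2\pi\int_0^\infty\!\!\int_0^\infty\sin(kx)\sin(k'y)\big(\rho(k-k')-\rho(k+k')\big)\big(1-m_1(k)m_2(k')\big)dk\,dk'.
\]
We subtract \eqref{Sfourier}. The terms containing $m_0(-k)$ or $m_0(-k')$ contribute $\bigO(e^{-N})$, and so do their $x$-derivatives. Thus
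\begin{align}
&\chi(x)(P-S^{\rm o})(x,y)\chi(y)=\frac2\pi\int_0^\infty\!\!\int_0^\infty\sin(kx)\sin(k'y)\Upsilon(k,k')\,dk\,dk'+\bigO(e^{-N}), \label{diff}\\
&\Upsilon(k,k')=\rho(k-k')\big(m_0(k)m_0(k')-m_1(k)m_2(k')\big)+\rho(k+k')m_1(k)m_2(k'). \nonumber
\end{align}

Let $d=\frac\pi2-\frac1{8A}$ and $\Sigma=\{k:\re k\ge k_0,\ |\im k|\le d\}$, where $k_0$ is a large constant. We write $u=Ne^{-\re k}$ and $u'=Ne^{-\re k'}$. Since $X_i+Y_i>0$, we have
\[
\log m_j(k)=-Ne^{-k}\big(1+\bigO(e^{-\re k})\big),\qquad k\in\Sigma,\quad j=1,2.
\]
Moreover, $\re(Ne^{-k})\ge u\cos d$ in $\Sigma$. If $k_0$ is large enough, it follows that
\begin{equation}\label{mbounds}
|m_j(k)|\le e^{-c_1u},\qquad |m_j(k)-m_0(k)|\le\frac{C_1}Nu^2e^{-c_1u},\qquad k\in\Sigma,\quad j=0,1,2.
\end{equation}
The first bound also holds for $k\in[0,k_0]$, where each factor of $m_1$ and $m_2$ lies in $[0,1-c_1]$. Since $2d<\pi$, we have $|\rho(k\pm k')|\le C_1e^{-|\re(k\pm k')|/2}$. Consequently,
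\begin{align}
|\Upsilon|&\le C_1e^{-|\re(k-k')|/2}e^{-c_1(u+u')},&&k,k'\in\Sigma\cup[0,k_0], \label{U1}\\
|\Upsilon|&\le\frac{C_1}N\Big(e^{-|\re(k-k')|/2}\big(u^2e^{-c_1u}+u'^2e^{-c_1u'}\big)+\sqrt{uu'}\,e^{-c_1(u+u')}\Big),&&k,k'\in\Sigma. \label{U2}
\end{align}

We now split each sine in \eqref{diff} into two exponentials. For $e^{\pm ikx}$ we deform $[0,\infty)$ into
\[
[0,k_0]\cup[k_0,k_0\pm id]\cup[k_0\pm id,+\infty\pm id),
\]
and we do the same for $e^{\pm ik'y}$. The exponentials have modulus at most $1$ on these contours. If $k$ or $k'$ lies on one of the two finite segments, the contribution is $\bigO(e^{-c_1N})$ by \eqref{U1}. On the product of the two half-lines, the exponentials have modulus $e^{-d(x+y)}$, and the integral of $(1+|k|)|\Upsilon|$ is $\bigO(L/N)$ by \eqref{U2}. Hence \eqref{diff} and its $x$-derivative are
\[
\bigO\big(LN^{-1}e^{-d(x+y)}+e^{-c_1N}\big).
\]
Finally, $\chi(x)^{-1}\le e^{\pi x/2}$, $|\chi'/\chi|\le\frac\pi2$, and $e^{(\frac\pi2-d)(x+y)}\le n^{1/4}$. The claim follows.
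\end{proof}

\section{Differential identity for the model determinant}\label{sec:diffid}
We first record the properties of $f$ on which the uniformity of our estimates depends.

\begin{lemma}\label{lem:f}
In case (D), $f$ is a real even Schwartz function. There are constants $\epsilon_0,C_0>0$, depending only on $\epsilon$, such that
\begin{equation}\label{hyp}
\int_\R e^{\epsilon_0|x|}\sum_{j=0}^2|f^{(j)}(x+iy)|\,dx\le C_0,\qquad |y|\le\eta,
\end{equation}
in each of the following situations:
\begin{enumerate}
\item[(i)] $\gamma\in[\epsilon,\frac\pi2-\epsilon]$, and $\eta=\eta(\epsilon)\in(0,\frac14]$ is small enough. Here $f$ is analytic for $|\im x|\le\eta$.
\item[(ii)] $\gamma\in(0,\frac\pi2-\epsilon]$ and $\eta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $e^{f(x)}=1+\sinh(\pi(\Lambda-2)x)/\sinh(\pi\Lambda x)$ with $\Lambda>1$. This function is positive on $\R$, and in a strip around $\R$ it is analytic and tends to $1$ exponentially fast. The first assertion and (i) follow by compactness and Cauchy's estimates. For (ii), let $v(y)=2\pi y/(e^{2\pi y}-1)$. Then
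\[
f(x)=\log(1+e^{-2\pi x})-\int_{\Lambda-1}^\Lambda v(tx)\frac{dt}t,\qquad x>0.
\]
Since $|v^{(j)}(y)|\le C_1e^{-\pi y}$ for $y>0$, we have $\int_0^\infty e^{\epsilon_0x}t^{j-1}|v^{(j)}(tx)|dx\le C_1t^{j-2}$ whenever $\epsilon_0\le\frac{\pi t}2$. This is bounded for $j\le2$, because $\Lambda-1$ is bounded away from $0$.
\end{proof}

We treat (i) and (ii) together and write
\[
\mathcal E=e^{-2\eta L}/L.
\]
Note that \eqref{hyp} implies $|f(x)|+|f'(x)|\le C_0e^{-\epsilon_0|\re x|}$ for $|\im x|\le\eta$.

By \eqref{Skernel} and Lemma \ref{lem:A1}, $fS$ is trace class. We denote by $\det_{\rm o}$ the Fredholm determinant on the subspace of odd functions, and we define
\[
\mathcal F(\sigma)=\det\nolimits_{\rm o}\big(I+(e^{\sigma f}-1)S\big),\qquad \sigma\in[0,1].
\]
Clearly $\mathcal F(0)=1$. By \eqref{S},
\begin{equation}\label{B}
I+(e^{\sigma f}-1)S=e^{\sigma f}B,\qquad B=I+\phi\,(Q_++Q_-),\qquad \phi=e^{-\sigma f}-1.
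\end{equation}
The operators $f$, $S$ and $B$ commute with $J$, and $\frac12(I-J)$ is the projection onto odd functions. Whenever $B$ is invertible, we therefore have the differential identity
\begin{equation}\label{diffid}
\partial_\sigma\log\mathcal F(\sigma)=\frac12\Tr\big[fSB^{-1}(I-J)\big].
\end{equation}

\section{Parametrix and small norm estimate}\label{sec:parametrix}
\subsection{Construction of the parametrix}
Let $\tilde f(x)=\frac1\pi\int_0^\infty\hat f(k)\sin(kx)dk$ and $f_\pm=\frac12(f\pm i\tilde f)$. These functions are smooth and bounded, together with all their derivatives, and $\hat f_\pm$ is supported on $\pm[0,\infty)$. For real $t$, multiplication by $e^{tf_\pm}$ therefore preserves the range of $Q_\pm$, and multiplication by $e^{tf_\mp}$ preserves the null space of $Q_\pm$. It follows that the operators $R_\pm=e^{-\sigma f_\mp}Q_\pm e^{\sigma f_\mp}$ satisfy
\begin{equation}\label{R}
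R_\pm=R_\pm Q_\pm,\qquad R_\pm e^{-\sigma f}Q_\pm=e^{-\sigma f}Q_\pm.
\end{equation}
Their norms are bounded by $e^{\|f\|_\infty}$. Our parametrix for $SB^{-1}$ is $T=I-R_+-R_-$. Like $S$, it is a difference of two conjugates of $\Pi$, and its kernel is
\begin{equation}\label{T}
T(x,y)=e^{-\frac\sigma2(f(x)-f(y))}\frac{\sin(\psi_\sigma(x)-\psi_\sigma(y))}{\pi(x-y)},\qquad \psi_\sigma=\psi+\frac\sigma2\tilde f.
\end{equation}

\subsection{Small norm estimate}
\begin{proposition}\label{prop:small}
For all large $n$ and all $\sigma\in[0,1]$, the operator $B$ is invertible. Uniformly in $\sigma$, we have
\[
\|B^{-1}\|=\bigO(1),\qquad \|SB^{-1}-T\|_1=\bigO(\mathcal E),
\]
where $\|\cdot\|_1$ is the trace norm.
\end{proposition}

\begin{proof}
We have $Q_-\phi Q_+=e^{-i\psi}\,\Pi\,(\phi e^{-2i\delta})e^{2iLx}(I-\Pi)\,e^{-i\psi}$. By \eqref{hyp} and the bounds on $\delta$, the function $\phi e^{-2i\delta}$ and its first two derivatives are bounded in $L^1(\R+iy)$ for $|y|\le\eta$. Since $\phi$ is real on $\R$, Lemma \ref{lem:A2} gives
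\begin{equation}\label{hankel}
\|Q_+\phi Q_-\|_1=\|Q_-\phi Q_+\|_1=\bigO(\mathcal E).
\end{equation}
Let $B_\pm=I+\phi Q_\pm=(I-Q_\pm)+e^{-\sigma f}Q_\pm$. This operator is block triangular with respect to the range and the null space of $Q_\pm$. Its diagonal blocks are $Q_\pm e^{-\sigma f}Q_\pm\ge e^{-\|f\|_\infty}Q_\pm$ and the identity, so $\|B_\pm^{-1}\|=\bigO(1)$. Since $B=B_+B_--\phi Q_+\phi Q_-$, the first claim follows from \eqref{hankel}.

By \eqref{R}, we have $R_\pm B_\pm=e^{-\sigma f}Q_\pm$. Writing $B=B_\pm+\phi Q_\mp$, we obtain
\[
TB=B-e^{-\sigma f}(Q_++Q_-)-R_+\phi Q_--R_-\phi Q_+=S-R_+Q_+\phi Q_--R_-Q_-\phi Q_+.
\]
We multiply by $B^{-1}$ on the right and use \eqref{hankel} again.
\end{proof}

\section{Proof of Theorem \ref{thm:D}}\label{sec:proofD}
\begin{proposition}\label{prop:split}
In case (D), as $n\to+\infty$,
\begin{equation}\label{split}
\frac{D_n}{\mathcal D_n}=\exp\bigg(\frac12\int_0^1\Tr[fT]\,d\sigma-\frac12\int_0^1\Tr[fTJ]\,d\sigma+\bigO(\mathcal E+n^{-1/2})\bigg).
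\end{equation}
\end{proposition}

\begin{proof}
By \eqref{diffid} and Proposition \ref{prop:small}, $fT$ is trace class and $\mathcal F(1)$ is given by the right-hand side of \eqref{split}. It remains to show that $D_n/\mathcal D_n=\mathcal F(1)(1+\bigO(n^{-1/2}))$.

Let $M=\frac2{\epsilon_0}\log n$, and let $\mathbf 1$ be the indicator function of $[-M-1,M+1]$. Let $f_M$ be the product of $f$ and a smooth even cutoff with values in $[0,1]$, which equals $1$ on $[-M,M]$, vanishes where $\mathbf 1$ does, and has a uniformly bounded derivative. We set $g=e^f-1$ and $g_M=e^{f_M}-1$. Since $n\|f-f_M\|_\infty=\bigO(n^{-1})$ and \eqref{density} is a positive measure,
\[
\frac{D_n}{\mathcal D_n}=\big(1+\bigO(n^{-1})\big)\,\E\prod_{j=1}^n(1+g_M(x_j))=\big(1+\bigO(n^{-1})\big)\det(I+g_MP\mathbf 1)_{L^2(0,\infty)}.
\]
We regard $g_MP\mathbf 1$ as an operator on odd functions, with kernel $\frac12g_M(x)P(x,y)\mathbf 1(y)$ on $\R^2$. Lemma \ref{lem:A1}, combined with Proposition \ref{prop:kernel} and with \eqref{Skernel}, respectively, gives on this subspace
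\[
\|g_MP\mathbf 1-g_MS\mathbf 1\|_1=\bigO(n^{-1/2}),\qquad \|g_MS-gS\|_1=\bigO(n^{-1}).
\]
By \eqref{B} and Proposition \ref{prop:small}, $(I+gS)^{-1}$ is uniformly bounded. So are $(I+g_MS)^{-1}$ and, since $\mathbf 1g_M=g_M$,
\[
(I+g_MS\mathbf 1)^{-1}=I-g_MS(I+g_MS)^{-1}\mathbf 1.
\]
For the same reason, $\det_{\rm o}(I+g_MS\mathbf 1)=\det_{\rm o}(I+g_MS)$. We conclude by applying twice the inequality $|\det(I+A)-1|\le\|A\|_1e^{\|A\|_1}$.
\end{proof}

The operators $fT$ and $fTJ$ are trace class with continuous kernels, so their traces are the integrals of these kernels along the diagonal.

\subsection{Evaluation of the first term}
By \eqref{T}, we have $T(x,x)=\psi_\sigma'(x)/\pi$. Moreover, $\int_\R f\tilde f'dx=\frac1\pi\int_0^\infty k\hat f(k)^2dk$. Hence
\begin{equation}\label{first}
\frac12\int_0^1\Tr[fT]\,d\sigma=\frac{\hat f(0)}{2\pi}L-\frac1{2\pi}\int_\R f\delta'dx+\frac1{8\pi^2}\int_0^\infty k\hat f(k)^2dk.
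\end{equation}

\subsection{Evaluation of the second term}
\begin{proposition}\label{prop:second}
Uniformly for $\sigma\in[0,1]$, we have $\Tr[fTJ]=\frac12f(0)+\bigO(\mathcal E)$.
\end{proposition}

\begin{proof}
Let $\omega=fe^{-2i\delta}e^{i\sigma\tilde f}$. The norm $\|u\|_*=\sup_k(1+k^2)e^{\eta|k|}|\hat u(k)|$ satisfies $\|uv\|_*\le C_1\|u\|_*\|v\|_*$, as one sees by estimating the convolution $\hat u*\hat v$. Shifting the contour to $\R\pm i\eta$ and integrating by parts twice, we deduce from \eqref{hyp} that $\|fe^{-2i\delta}\|_*$ and $\|\tilde f\|_*=\|f\|_*$ are bounded. Expanding $e^{i\sigma\tilde f}$ in its power series, we get $\|\omega\|_*=\bigO(1)$.

Since $\omega(-x)=\overline{\omega(x)}$, the function $\hat\omega$ is real, and
\[
f(x)\sin(2\psi_\sigma(x))=\im\big(\omega(x)e^{2iLx}\big)=\frac1{2\pi}\int_\R\hat\omega(k)\sin((k+2L)x)dk.
\]
By \eqref{T} and Dirichlet's integral, whose truncations are uniformly bounded,
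\[
\Tr[fTJ]=\int_\R f(x)\frac{\sin(2\psi_\sigma(x))}{2\pi x}dx=\frac1{4\pi}\int_\R\hat\omega(k)\operatorname{sgn}(k+2L)dk=\frac{\omega(0)}2-\frac1{2\pi}\int_{-\infty}^{-2L}\hat\omega(k)dk.
\]
Here $\omega(0)=f(0)$, and the last integral is $\bigO(\mathcal E)$.
\end{proof}

\subsection{Evaluation of the constants}
Combining \eqref{split}, \eqref{first} and Proposition \ref{prop:second}, we arrive at
\begin{equation}\label{szego}
\log\frac{D_n}{\mathcal D_n}=\frac{\hat f(0)}{2\pi}\log N-\frac{f(0)}4-\frac1{2\pi}\int_\R f\delta'dx+\frac1{8\pi^2}\int_0^\infty k\hat f(k)^2dk+\bigO(\mathcal E+n^{-1/2}).
\end{equation}
The error is $\bigO(n^{-\eta})$ in situation (i) of Lemma \ref{lem:f}, and $\bigO(1/\log n)$ in situation (ii).

Let $\ell_t(x)=\log(1-e^{-2\pi t|x|})$, so that $f=\ell_2-\ell_1+\ell_{\Lambda-1}-\ell_\Lambda$. Expanding the logarithm gives
\[
\hat\ell_t(k)=-\sum_{j=1}^\infty\frac{4\pi t}{(2\pi tj)^2+k^2}=\frac{2\pi t}{k^2}-\frac\pi k\coth\frac k{2t},
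\]
and therefore
\begin{equation}\label{fhat}
\hat f(k)=\frac\pi k\Big(H(k)-\frac1{\sinh\frac k2}\Big),\qquad H(k)=\coth\frac k{2\Lambda}-\coth\frac k{2(\Lambda-1)}.
\end{equation}
Letting $k\to0$, we find $\frac{\hat f(0)}{2\pi}=\frac1{24}-\frac1{12\Lambda(\Lambda-1)}=\kappa$. By \eqref{f}, $f(0)=\log(2-\frac{4\gamma}\pi)$. Gauss's formula for $\Gamma'/\Gamma$ gives
\[
\delta'(x)=\int_0^\infty\Big(\frac{e^{-k}}k-\frac{\cos kx}{2\sinh\frac k2}\Big)dk.
\]
By Fubini's theorem, the two integral terms in \eqref{szego} add up to
\begin{equation}\label{sum}
\int_0^\infty\bigg[\frac{\hat f(k)}{4\pi\sinh\frac k2}+\frac{k\hat f(k)^2}{8\pi^2}-\kappa\frac{e^{-k}}k\bigg]dk=\int_0^\infty\bigg[\frac{H(k)^2}8-\frac1{8\sinh^2\frac k2}-\kappa e^{-k}\bigg]\frac{dk}k.
\end{equation}
This proves \eqref{asympD} and \eqref{constC} in case (D).

We turn to case (AF-D). The measure \eqref{density} and the number $N$ depend only on the ratios $\lambda_i/\gamma$ and $\mu_j/\gamma$, and they are the same as in case (D). We keep these ratios and $n$ fixed, and let $\gamma\to0$ in \eqref{szego}, in situation (ii). The function $f$ converges pointwise to $\log(1+e^{-2\pi|x|})$, with $|f(x)|\le C_0e^{-\epsilon_0|x|}$ and $|\hat f(k)|\le C_0/(1+k^2)$. By \eqref{ratio} and dominated convergence, \eqref{szego} holds in case (AF-D) with the error $\bigO(1/\log n)$. Now $f(0)=\log2$, $\kappa=\frac1{24}$, and \eqref{fhat} holds with $H(k)=2/k$. For $0<t<2$,
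\[
\int_0^\infty\Big(\frac1{k^2}-\frac1{4\sinh^2\frac k2}-\frac{e^{-k}}{12}\Big)k^{t-1}dk=-\Gamma(t)\Big(\zeta(t-1)+\frac1{12}\Big),
\]
by analytic continuation of the Mellin transform of $(4\sinh^2\frac k2)^{-1}=\sum_{j\ge1}je^{-jk}$. Letting $t\to0$, we see that \eqref{sum} equals $-\frac12\zeta'(-1)$. This completes the proof of Theorem \ref{thm:D}.

\section{$\theta$-function identities}\label{sec:theta}
In this section we consider case (AF). We write $z=\frac{\pi\lambda}{2\gamma}$, $w=\frac{\pi\mu}{2\gamma}$ and $\tau=i/h$, so that $q=e^{i\pi\tau}$. We need the following classical relations \cite[Chapter 21]{WW}:
\begin{align}
&\theta_1'(0)\theta_1(2z)=2\theta_1(z)\theta_2(z)\theta_3(z)\theta_4(z),\qquad \Big(\frac{\theta_1}{\theta_2}\Big)'=\theta_2(0)^2\,\frac{\theta_3\theta_4}{\theta_2^2}, \label{dup}\\
&\theta_2(0)^2\theta_2(z+w)\theta_2(z-w)=\theta_2(z)^2\theta_2(w)^2-\theta_1(z)^2\theta_1(w)^2. \nonumber
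\end{align}
With $V=\theta_1^2+\theta_2^2$, they imply
\begin{equation}\label{Xids}
X(\lambda)+X(\mu)=\frac{2\theta_2(0)^2\theta_2(z+w)\theta_2(z-w)}{V(z)V(w)},\qquad X'(\lambda)=-\frac\pi\gamma\,\frac{\theta_2(0)^2\theta_1'(0)\theta_1(2z)}{V(z)^2}.
\end{equation}
Since $\theta_2>0$ on $(-\frac\pi2,\frac\pi2)$, we have $X_i,Y_j\in(-1,1]$ and $X_i+Y_j>0$. Under \eqref{range}, these sums are bounded away from $0$. This proves the last statement of Theorem \ref{thm:AF}.

\begin{proposition}\label{prop:theta}
For $|\re\lambda|+|\re\mu|<\gamma$, we have
\begin{equation}\label{thetaid}
\langle\alpha_\lambda,\beta_\mu\rangle=\frac{\theta_1(z)\theta_4(z)\theta_1(w)\theta_4(w)}{2\theta_2(z+w)\theta_2(z-w)}=\frac{r(\lambda)r(\mu)}{X(\lambda)+X(\mu)}.
\end{equation}
Moreover, $2\le X(\lambda)+1\le\frac2{1-\varrho}$ for $\lambda\in i\R$.
\end{proposition}

\begin{proof}
By \eqref{sech} and Poisson summation,
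\[
\langle\alpha_\lambda,\beta_\mu\rangle=\frac14\sum_{m\in\Z}\bigg(\frac1{\cos(z+w+m\pi\tau)}-\frac1{\cos(z-w+m\pi\tau)}\bigg).
\]
Fix a generic $w$. This series and the middle expression in \eqref{thetaid} are odd meromorphic functions of $z$. Both have period $\pi\tau$ and change sign under $z\mapsto z+\pi$. Their only poles are simple, and lie at $\pm(\frac\pi2-w)$ modulo $\pi\Z+\pi\tau\Z$. At $z=\frac\pi2-w$, the series has residue $-\frac14$. The middle expression has residue
\[
-\frac{\theta_2(w)\theta_3(w)\theta_1(w)\theta_4(w)}{2\theta_1'(0)\theta_1(2w)},
\]
which also equals $-\frac14$ by \eqref{dup}. The difference of the two functions is thus entire, bounded and odd, so it vanishes. The second equality in \eqref{thetaid} follows from \eqref{Xids}.

Finally, $\theta_1(z)/\theta_2(z)=\sqrt\varrho\,\operatorname{sc}(\theta_3(0)^2z)$, and Jacobi's imaginary transformation turns $\operatorname{sc}(iy)$ into $i\operatorname{sn}(y)$ with the complementary modulus \cite[Chapter 22]{NIST}. Hence $\theta_1^2/\theta_2^2\in[-\varrho,0]$ on $i\R$. The last claim follows from $X+1=2/(1+\theta_1^2/\theta_2^2)$.
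\end{proof}

\section{Proofs of Theorems \ref{thm:AF} and \ref{thm:F} and of Corollary \ref{cor}}\label{sec:rest}
In cases (AF) and (F), the points $x_j$ occupy distinct sites of a half-lattice. Let $v_l$ be the probability that the $l$-th site is vacant. We will show that the sites near the origin are all occupied with high probability.

\subsection{The antiferroelectric phase}
Here $v_l=1-h\chi(hl)^2K(hl,hl)$. We apply \eqref{schur} with $\lambda=\mu=\frac{ik}2$, so that $\alpha_\lambda(hl)=\beta_\mu(hl)=i\sin(kl)$, and we average over $k\in[0,2\pi]$. By the orthogonality of the functions $\sin(kl)$,
\[
\sum_{l=1}^\infty\frac{v_l}{\cosh2\gamma l}=\frac1\pi\int_0^{2\pi}m_1m_2\sum_{l=1}^\infty\frac{\sin^2(kl)}{\cosh2\gamma l}\,dk.
\]
By Proposition \ref{prop:theta}, the $i$-th factor of $m_1$ and of $m_2$ in \eqref{m} lies between $0$ and $1-\frac{1-\varrho}2(X_i+Y_i)$. Thus $0\le m_1m_2\le e^{-(1-\varrho)N/2}$, and
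\begin{equation}\label{holes}
\sum_{l=1}^\infty\frac{v_l}{\cosh2\gamma l}\le e^{-\frac{1-\varrho}2N}\sum_{l=1}^\infty\frac1{\cosh2\gamma l}\le\frac\pi{4\gamma}e^{-\frac{1-\varrho}2N}.
\end{equation}
By \eqref{ratio}, the quotient in \eqref{asympAF} equals
\[
\E\prod_{l\ \rm vacant}\Big(1-\frac1{1+e^{4\gamma l}}\Big).
\]
This is at most $1$ and at least $1-\sum_lv_l/(1+e^{4\gamma l})$. Since $1+e^{4\gamma l}\ge2\cosh2\gamma l$, Theorem \ref{thm:AF} follows from \eqref{holes}.

\subsection{The ferroelectric phase and the line $\Delta=1$}\label{sec:F}
In case (F), formula \eqref{ratio} is equivalent to the expansion of Tsuchiya's determinant in symplectic characters due to Betea and Wheeler \cite{BW}. It implies
\begin{equation}\label{Fsandwich}
0\le\frac{D_n}{\mathcal D_n}-\prod_{l=1}^\infty(1-e^{-4\gamma l})\le\sum_{l=1}^\infty v_le^{-4\gamma l},\qquad v_l=1-K(l,l).
\end{equation}
With $\lambda=\gamma+u$ and $\mu=ik$, $k\in\R$, identity \eqref{schur} reads
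\[
\sum_{l,l'\ge1}e^{-2ul}\big(\delta_{ll'}-K(l,l')\big)\sin(2kl')=\frac{m_1m_2\,\sin2k}{4(\sinh^2u+\sin^2k)},
\]
where $\delta_{ll'}$ is the Kronecker symbol. Since $Y(\mu)=\sin^2k\in[0,1]$, we have
\[
|m_2|\le\prod_{i=1}^n\frac{\cosh^2\mu_i}{\cosh^2(\lambda_i-\gamma)}\le e^{-2c_2n}
\]
for some $c_2>0$. The numbers $X_i$ and $Y_i$ are bounded, so there is a large constant $u_0$ such that $|m_1|\le e^{c_2n}$ for $\re u=u_0$. Taking Fourier coefficients in $\im u$ and in $k$, we obtain $v_l\le C_1e^{2u_0l-c_2n}$. We use this bound in \eqref{Fsandwich} for $l\le\frac{c_2n}{4u_0}$, and the bound $v_l\le1$ for larger $l$. This proves \eqref{asympF}.

\vspace{0.2cm}In case (F-D), let $u_i=\lambda_i-\gamma$ and $m(u)=\prod_i\frac{u^2-u_i^2}{u^2-\mu_i^2}$. The partial fraction decomposition of $\frac{1-m(u)/m(\mu)}{u^2-\mu^2}$ in the variable $\mu^2$, evaluated at $\mu=\mu_j$, gives
\[
\frac1{u^2-\mu_j^2}=\sum_{i=1}^n\frac{e_i(u)}{u_i^2-\mu_j^2},\qquad e_i(u)=\frac{2u_i\,m(u)}{(u^2-u_i^2)\,m'(u_i)}.
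\]
For $y>0$, let $\Xi(y)=\E\sum_je^{-2yx_j}$. Then $\Xi(y)=\Tr(\mathsf G_y\mathsf G^{-1})$, where $\mathsf G_y$ is obtained from $\mathsf G$ by replacing each $u_i$ with $u_i+y$. Therefore
\begin{equation}\label{Xi}
\Xi(y)=\sum_{i=1}^ne_i(u_i+y)=\frac1{2\pi i}\oint\Big(\frac{m(u+y)}{m(u)}-1\Big)\frac{2u\,du}{y(2u+y)},
\end{equation}
where the contour surrounds the points $u_i$ and lies in $\re u>\max_j\mu_j$.

We now pass to the homogeneous limit. Taking divided differences of $\alpha_\lambda$ in $\lambda$ and of $\beta_\mu/\mu$ in $\mu^2$, we see by dominated convergence that \eqref{density} converges in total variation to a probability measure. Hence \eqref{ratio} and the contour integral in \eqref{Xi} remain valid. Let
\[
\Omega=\big\{u:\re u>0,\ 2\re(u^2)\ge(\lambda-\gamma)^2+\mu^2\big\}.
\]
We have $\Omega+y\subset\Omega$. Moreover, $|m(u)|\le1$ and $|m'(u)|\le C_1n|u|^{-3}$ in $\Omega$, and $|m|=1$ on the hyperbola $\partial\Omega$. The integrand in \eqref{Xi} is $\bigO(u^{-3})$ at infinity, and its only pole in $\Omega$ is $\lambda-\gamma$. Deforming the contour into $\partial\Omega$, we get
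\[
\Xi(y)\le\frac1{2\pi y}\int_{\partial\Omega}\min\big\{2,\,C_1ny|u|^{-3}\big\}\,|du|\le C_1n^{1/3}y^{-2/3}.
\]
By \eqref{ratio} and Jensen's inequality,
\[
0\ge\log\frac{D_n}{\mathcal D_n}\ge\E\sum_{j=1}^n\log(1-e^{-4\gamma x_j})=-\sum_{l=1}^\infty\frac{\Xi(2\gamma l)}l\ge-C_1n^{1/3}.
\]
This completes the proof of Theorem \ref{thm:F}.

\subsection{The homogeneous model}
The derivative of $s(\lambda)^2$ is $s(2\lambda)$. The homogeneous limit of \eqref{calD} is therefore $F^{n^2}G^n$, with
\[
F=\frac{W(\lambda,\mu)\,U}{X(\lambda)+X(\mu)},\qquad G=\frac{2\pi\,r(\lambda)r(\mu)}{\gamma c\,s(2\lambda)s(2\mu)\,U},\qquad U=\sqrt{\frac{X'(\lambda)X'(\mu)}{s(2\lambda)s(2\mu)}}.
\]
Substituting \eqref{Xtrig} gives \eqref{FD}. Substituting \eqref{Xell} and using \eqref{dup} and \eqref{Xids} gives \eqref{FAF}. Formula \eqref{FF} is read off from \eqref{calDF}. Corollary \ref{cor} now follows from Theorems \ref{thm:D}--\ref{thm:F}.

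\appendix
\section{Two trace norm estimates}\label{app}
\begin{lemma}\label{lem:A1}
Let $A$ be an integral operator on $L^2(\R)$ whose kernel is $C^1$ in $x$. Then
\[
\|A\|_1^2\le C_1\iint(1+x^2)\big(|A(x,y)|^2+|\partial_xA(x,y)|^2\big)dx\,dy.
\]
\end{lemma}

\begin{proof}
Write $A=\big[(x+i)^{-1}(1+\partial_x)^{-1}\big]\big[(1+\partial_x)(x+i)A\big]$. The first factor is a fixed Hilbert--Schmidt operator. The squared Hilbert--Schmidt norm of the second is bounded by a constant times the integral.
\end{proof}

\begin{lemma}\label{lem:A2}
Let $L>0$ and $\eta\ge0$. Let $u$ be smooth on $\R$, and analytic for $0\le\im x\le\eta$ if $\eta>0$. Assume that $u,u',u''$ are bounded in $L^1(\R+iy)$ for $0\le y\le\eta$. Then
\[
\big\|\Pi\,ue^{2iLx}(I-\Pi)\big\|_1\le\frac{e^{-2\eta L}}{8\pi L}\|u''\|_{L^1(\R+i\eta)}.
\]
\end{lemma}

\begin{proof}
In the Fourier variable, the operator maps the frequency $k'>0$ to the frequency $-k<0$ with the kernel
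\[
\frac1{2\pi}\int_\R u(x)e^{i(k+k'+2L)x}dx=-\frac1{2\pi}\int_{\R+i\eta}u''(x)e^{2iLx}\,\frac{e^{ikx}e^{ik'x}}{(k+k'+2L)^2}\,dx.
\]
The kernel $(k+k'+2L)^{-2}=\int_0^\infty te^{-t(k+k'+2L)}dt$ defines a positive operator on $L^2(0,\infty)$ with trace $\frac1{4L}$. For $\im x=\eta$, multiplication by $e^{ikx}$ is a contraction on $L^2(0,\infty)$. The claim follows from the triangle inequality.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Basor} E. Basor, Distribution functions for random variables for ensembles of positive Hermitian matrices, \textit{Comm. Math. Phys.} \textbf{188} (1997), 327--350.

\bibitem{BW} D. Betea and M. Wheeler, Refined Cauchy and Littlewood identities, plane partitions and symmetry classes of alternating sign matrices, \textit{J. Combin. Theory Ser. A} \textbf{137} (2016), 126--165.

\bibitem{BCL} E. Blackstone, C. Charlier and J. Lenells, Oscillatory asymptotics for the Airy kernel determinant on two intervals, \textit{Int. Math. Res. Not.} \textbf{2022} (2022), 2636--2687.

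\bibitem{BB1} P. Bleher and T. Bothner, Exact solution of the six-vertex model with domain wall boundary conditions. Critical line between disordered and antiferroelectric phases, arXiv:1208.6276.

\bibitem{BB2} P. Bleher and T. Bothner, Calculation of the constant factor in the six-vertex model, arXiv:1306.3510.

\bibitem{BF} P. Bleher and V. Fokin, Exact solution of the six-vertex model with domain wall boundary conditions. Disordered phase, \textit{Comm. Math. Phys.} \textbf{268} (2006), 223--284.

\bibitem{BL1} P. Bleher and K. Liechty, Exact solution of the six-vertex model with domain wall boundary conditions. Ferroelectric phase, arXiv:0712.4091.

\bibitem{BL2} P. Bleher and K. Liechty, Exact solution of the six-vertex model with domain wall boundary conditions. Critical line between ferroelectric and disordered phases, arXiv:0802.0690.

\bibitem{BL3} P. Bleher and K. Liechty, Exact solution of the six-vertex model with domain wall boundary conditions. Antiferroelectric phase, arXiv:0904.3088.

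\bibitem{BL4} P. Bleher and K. Liechty, Domain wall six-vertex model with half-turn symmetry, arXiv:1702.01190.

\bibitem{Bufetov} A. Bufetov, Limit shape for domain-wall six-vertex model, arXiv:2609.20576.

\bibitem{CP} F. Colomo and A. Pronko, On the partition function of the six-vertex model with domain wall boundary conditions, arXiv:math-ph/0309064.

\bibitem{DF} P. Di Francesco, Arctic curves of the reflecting boundary six vertex and of the twenty vertex models, \textit{J. Phys. A} \textbf{54} (2021), 355201.

\bibitem{GL} V. Gorin and K. Liechty, Boundary statistics for the six-vertex model with DWBC, arXiv:2310.12735.

\bibitem{Izergin} A.G. Izergin, Partition function of the six-vertex model in a finite volume, \textit{Sov. Phys. Dokl.} \textbf{32} (1987), 878--879.

\bibitem{KKMST} N. Kitanine, K.K. Kozlowski, J.M. Maillet, N.A. Slavnov and V. Terras, Riemann--Hilbert approach to a generalised sine kernel and applications, \textit{Comm. Math. Phys.} \textbf{291} (2009), 691--761.

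\bibitem{Korepin} V.E. Korepin, Calculation of norms of Bethe wave functions, \textit{Comm. Math. Phys.} \textbf{86} (1982), 391--418.

\bibitem{Kuperberg} G. Kuperberg, Symmetry classes of alternating-sign matrices under one roof, \textit{Ann. of Math.} \textbf{156} (2002), 835--866.

\bibitem{Okada} S. Okada, Enumeration of symmetry classes of alternating sign matrices and characters of classical groups, \textit{J. Algebraic Combin.} \textbf{23} (2006), 43--69.

\bibitem{NIST} F.W.J. Olver, D.W. Lozier, R.F. Boisvert and C.W. Clark, \textit{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{RK} G.A.P. Ribeiro and V.E. Korepin, Thermodynamic limit of the six-vertex model with reflecting end, \textit{J. Phys. A} \textbf{48} (2015), 045205, arXiv:1409.1212.

\bibitem{Slavnov} N.A. Slavnov, Fredholm determinant representation for the partition function of the six-vertex model, arXiv:cond-mat/0005298.

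\bibitem{Stephan} J.-M. St\'ephan, Two dimensional inhomogeneous classical systems at criticality, arXiv:2608.02903.

\bibitem{Tsuchiya} O. Tsuchiya, Determinant formula for the six-vertex model with reflecting end, \textit{J. Math. Phys.} \textbf{39} (1998), 5946--5951.

\bibitem{WW} E.T. Whittaker and G.N. Watson, \textit{A Course of Modern Analysis}, fourth edition, Cambridge University Press, 1927.

\bibitem{ZJ} P. Zinn-Justin, Six-vertex model with domain wall boundary conditions and one-matrix model, \textit{Phys. Rev. E} \textbf{62} (2000), 3411--3418.
\end{thebibliography}
\end{document}
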